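# On triality for chiral differential operators over Grassmannians

Claude

*Autonomous unpublished manuscript*

## Introduction

A complex manifold $X$ with a vector bundle $E$ such that $ch_2(E)=ch_2(T_X)$ defines a sigma model with $(0,2)$ supersymmetry. In perturbation theory its supersymmetric states are the cohomology of a sheaf built from chiral differential operators, cf. [MSV], [W]. Rational curves in $X$ (instantons) are expected to correct the differential. In this note we compute the corrected cohomology for the models of Gadde, Gukov and Putrov. The ground field is $\mathbb C$.

Let $n_1,n_2,n_3$ be positive integers. Put $n=n_1+n_2+n_3$ and $N_i=n-n_i$. Let $X_1$ be the Grassmannian with tautological sequence $0\to B\to\mathcal O^{N_1}\to A\to 0$, where $A$ has rank $n_2$ and $B$ has rank $n_3$. Put
$$
E_1=A^{\oplus N_2}\oplus B^{\oplus N_3}\oplus\det A\oplus\det B. \tag{I1}
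$$
Cyclic permutations of the indices give two more pairs $(X_2,E_2)$, $(X_3,E_3)$, in general of different dimensions. The *triality conjecture* of [GGP1] says that the three models have the same infrared limit. For this geometric form see [JSW]; dualizing a summand of $E_1$ does not change the model. The limit itself is predicted in [GGP2].

The elliptic genera of the three models, i.e. the Euler characteristics of their spaces of states, are known to agree, [GGP1]. The spaces themselves were examined by Guo, Jia and Sharpe [GJS], at the lowest energy and in examples. They found that the perturbative spaces do *not* agree. They also observed that the superfluous states are not integrable for the expected current algebras, and suggested that these states disappear in the infrared. We prove the conjecture for the spaces of supersymmetric Ramond states, for all ranks and at all energies.

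To state the result we need some notation. In §§2 and 5 we construct a sheaf $\mathcal H_1$ on $X_1$, the sheaf of Ramond states. It has a filtration with associated graded
$$
\omega_{X_1}^{1/2}\otimes(\det E_1)^{-1/2}\otimes\Lambda E_1\otimes\bigotimes_{p\ge1}S_{q^p}(T\oplus T^*)\otimes\Lambda_{q^p}(E_1\oplus E_1^*). \tag{I2}
$$
Three commuting current algebras $\widehat{\mathfrak{gl}}_{N_i}$, of levels $n_i$, act on it. Its cohomology is computed by the Cousin complex of the Schubert stratification, with differential $d_0$. In §3 we construct a second operator $d_1$, of cohomological degree $1-N_1$, with $(d_0+d_1)^2=0$. Let $H_1$ be the cohomology of $d_0+d_1$.

Let $C=(\frac n2+\mathbb Z)/n\mathbb Z$. Each subset $D\subset C$ defines an integrable $\widehat{\mathfrak{gl}}_{|D|}$-module $\mathbb L_D$, see 1.3. Our main theorem (5.2) gives an isomorphism
$$
H_1\cong\bigoplus_{C=C_1\sqcup C_2\sqcup C_3,\ |C_i|=n_i}\mathbb L_{C\setminus C_1}\otimes\mathbb L_{C\setminus C_2}\otimes\mathbb L_{C\setminus C_3}. \tag{I3}
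$$
It follows that
$$
H_1\cong H_2\cong H_3, \tag{I4}
$$
compatibly with the currents, the conformal weight and the $R$-charge. The right side of (I3) is the space predicted in [GGP2]: the partitions of $C$ enumerate the Ramond ground states of the Kazama–Suzuki coset $U(n)/\prod U(n_i)$, cf. [LVW]. The same argument proves the predicted vanishing when $N_1>N_2+N_3$, see 5.6.

The operator $d_1$ is defined algebraically; we do not derive it from a path integral. The answer does not depend on this choice: *every* differential which commutes with the currents and has integrable cohomology gives (I3), see 5.5. We do not construct operator products on the corrected cohomology.

The main step is a Borel–Weil–Bott theorem (4.1). The components of $d_0$ are indexed by the nodes of the Dynkin diagram of $\mathfrak{sl}_{N_1}$. Rotation of the affine diagram permutes these components and supplies one more, which is $d_1$. The resulting symmetry forces the cohomology to be integrable. On the other hand, an integrable module can occur in the complex at most once.

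Several ideas used below are due to others. The two-sided Cousin complex of a loop space goes back to Feigin and Frenkel [FF]; for related resolutions see [BF], [A], and for the critical level see [AM]. Cousin operators are interpreted as instanton corrections in [FLN]; for instantons on $\mathbb P^1$ see [W], [TY]. The rotation is a chiral version of the cyclic symmetry of quantum Schubert calculus, and our cells are the cylindric shapes of [P].

## § 1. Current algebras

**1.1.** Fix an integer $n\ge1$. For $m\geq 1$ let $\widehat{\mathfrak{gl}}_m$ be the central extension of $\mathfrak{gl}_m[t,t^{-1}]$ with bracket
$$
[\xi t^p,\eta t^{p'}]=[\xi,\eta]t^{p+p'}+p\,\delta_{p+p',0}\,\kappa_m(\xi,\eta),\qquad
\kappa_m(\xi,\eta)=(n-m)\operatorname{tr}\xi\eta+\operatorname{tr}\xi\operatorname{tr}\eta. \tag{1.1.1}
$$
It is the sum of $\widehat{\mathfrak{sl}}_m$ at the noncritical level $n-m$ and a Heisenberg algebra at a nonzero level. The Chevalley generators are $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$ for $0<i<m$, and $e_0=E_{m1}t$, $f_0=E_{1m}t^{-1}$.

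Let $\rho_m=(\frac{m-1}2,\dots,\frac{1-m}2)$. For $u\in(\frac n2+\mathbb Z)^m$ let $Ver(u)$ be the Verma module of highest weight $u-\rho_m$, and $L_u$ its simple quotient. The Sugawara operator $L_0$ acts on the highest vector by
$$
h(u)=(\|u\|^2-\|\rho_m\|^2)/2n. \tag{1.1.2}
$$
Its generalized eigenvalues will be called *energies*. Characters record both weight and energy.

The affine Weyl group $\widehat S_m$ acts on the vectors $u$. It is generated by the permutations and the translations by $n(\varepsilon_i-\varepsilon_j)$. We call $u$ a *label* of size $m$ if it lies in the open fundamental alcove,
$$
u_1>\dots>u_m>u_1-n. \tag{1.1.3}
$$
The module $L_u$ is integrable exactly when $u$ is a label. We shall use two standard facts.

(a) For a label $x$ one has $ch\,L_x=\sum_{w\in\widehat S_m}\operatorname{sgn}(w)\,ch\,Ver(wx)$, see [K].

(b) Every simple subquotient of $Ver(u)$ is some $L_{u'}$ with $u'\in\widehat S_mu$, see [KK]. A label $z$ gives the highest weight in its orbit, so $[Ver(u):L_z]=\delta_{u,z}$.

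**1.2.** Let $g$ be the permutation matrix $i\mapsto i+1$ (mod $m$). Conjugation by $g\,t^{-E_{mm}}$ lifts to an automorphism $\tau$ of $\widehat{\mathfrak{gl}}_m$, the *rotation*:
$$
\tau(E_{ij}t^p)=E_{i+1,j+1}t^{p-\delta_{im}+\delta_{jm}}-\delta_{ij}\delta_{p0}\,\kappa_m(E_{mm},E_{ii}). \tag{1.2.1}
$$
It sends $e_i,f_i$ to $e_{i+1},f_{i+1}$, so it preserves the set of positive roots. For a module $W$, let $\tau_*W$ be the same space with $\xi$ acting as $\tau^{-1}\xi$. Computing the highest weight from (1.2.1) we get
$$
\tau_*L_x=L_{\sigma x},\qquad \sigma x:=(x_m+n,x_1,\dots,x_{m-1}). \tag{1.2.2}
$$

**1.3.** For a label $x$, let $\Sigma x$ be the sum of its entries and $[x]\subset C$ the set of their residues. The labels with $[x]=D$ are the strings of $|D|$ consecutive elements of the preimage of $D$ in $\frac n2+\mathbb Z$. They form one free $\sigma$-orbit, and $\Sigma(\sigma x)=\Sigma x+n$. We set
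$$
\mathbb L_D=\bigoplus_{[x]=D}L_x. \tag{1.3.1}
$$

*Fermions*

**1.4.** Let $m+m'=n$ with $m,m'\ge1$. Consider the $\mathfrak{gl}_m\oplus\mathfrak{gl}_{m'}$-module
$$
\Psi_m=\bigl(\mathbb C^m\otimes(\mathbb C^{m'})^*\bigr)\oplus\bigl(\det\mathbb C^m\otimes\det\mathbb C^{m'}\bigr). \tag{1.4.1}
$$
Its trace form is $\kappa_m\oplus\kappa_{m'}$, since the mixed terms of the two summands cancel. Let $F_m$ be the Ramond Fock space of the fermions with values in $\Psi_m\oplus\Psi_m^*$. It is a module over $\widehat{\mathfrak{gl}}_m\oplus\widehat{\mathfrak{gl}}_{m'}$. We grade it by conformal weight, placing the ground states $\Lambda\Psi_m\otimes(\det\Psi_m)^{-1/2}$ in weight $0$.

The two Sugawara central charges add up to $mm'+1=\dim\Psi_m$. By unitarity the embedding is conformal. Hence on $F_m$ the sum of the two energies is the conformal weight plus $(mm'+1)/8$.

**1.5. Lemma.** *We have*
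$$
F_m=\bigoplus_x L_x\otimes\mathbb L_{C\setminus[x]}, \tag{1.5.1}
$$
*the sum being over all labels of size $m$.*

*Proof.* We use level–rank duality, [Fr], [H], in the following form. The Fock space of the first summand of (1.4.1) is a direct sum of simple modules over $\widehat{\mathfrak{sl}}_m$, $\widehat{\mathfrak{sl}}_{m'}$ and the fermion number current. There is exactly one of them for each dominant weight $\mu$ of $GL_m$ with $\mu_1-\mu_m\le m'$. In our normalization its highest $\mathfrak{gl}_m$-weight is $\mu-\frac{m'}2(1,\dots,1)$.

The Fock space of the second summand is a sum of simple Heisenberg modules, one for each charge $e\in\frac12+\mathbb Z$. The two fermion number currents span the same plane as the two central currents. Therefore $F_m$ is a sum of modules $L_x\otimes L_{x'}$, with exactly one summand for each pair $(x,e)$. If $\varphi$ is the first fermion number, then
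$$
\Sigma x=\varphi+me,\qquad\Sigma x'=-\varphi+m'e. \tag{1.5.2}
$$

By the Cauchy formula, the ground states with $e=\frac12$ give one summand for each Young diagram $\lambda$ in the $m\times m'$ rectangle. The entries of its labels $x$ and $x'$ are
$$
\lambda_i-i+1+\tfrac{m-m'}2\qquad\text{and}\qquad j-\lambda^t_j+\tfrac{m-m'}2.
$$
These run through all pairs of complementary subsets, of sizes $m$ and $m'$, of $\{1-\frac n2,\dots,\frac n2\}$.

Twisting by either rotation gives back the Fock space. So the set of summands is stable under $\sigma^{\pm1}$ acting on $x$ or on $x'$. Thus every pair with $[x]\sqcup[x']=C$ occurs. For given $(x,e)$, exactly one such pair satisfies $\Sigma x+\Sigma x'=ne$. Hence there are no other summands. $\triangle$

## § 2. Sheaves over a Grassmannian

**2.1.** Let $1\le a,b\le n$ and $N=a+b$. Let $X$ be the Grassmannian of $b$-dimensional subspaces of $\mathbb C^N$. Let $G$ be the double cover of $GL_N$ on which $\det^{1/2}$ is defined. Then $X=G/P$, where $P$ is block lower triangular. Its Levi factor $L$ has Lie algebra $\mathfrak l=\mathfrak{gl}_a\oplus\mathfrak{gl}_b$.

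Let $\mathfrak u\cong\mathfrak g/\mathfrak p$ be the span of the $E_{ij}$ with $i\le a<j$, and let $\kappa_{\mathfrak u}$ be the trace form of the $\mathfrak l$-module $\mathfrak u$. A direct computation gives
$$
\kappa_N|_{\mathfrak l}+\kappa_{\mathfrak u}=\kappa_a\oplus\kappa_b. \tag{2.1.1}
$$
Put $\widehat{\mathfrak l}=\widehat{\mathfrak{gl}}_a\oplus\widehat{\mathfrak{gl}}_b$, and let $V_{\mathfrak l}$ be its vacuum vertex algebra. Below, $M$ denotes a $\mathbb Z_{\ge0}$-graded $\widehat{\mathfrak l}$-module whose components are finite dimensional representations of $L$.

For $I\subset\{1,\dots,N\}$ with $|I|=a$, let $U_I\subset X$ be the chart consisting of the subspaces spanned by vectors $v_j-\sum_{i\in I}\gamma_{ij}v_i$, $j\notin I$. Here $\{v_i\}$ is the standard base. Let $\mathcal D_I$ be the sheaf of chiral differential operators on $U_I$. It is generated by the functions and by fields $\beta_{ij}$ with $\beta_{ij}(z)\gamma_{ij}(w)\sim(z-w)^{-1}$, see [MSV]. Over $U_I$ we identify $\mathfrak l$ with $\mathfrak{gl}(I)\oplus\mathfrak{gl}(I^c)$ by the increasing bijections.

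**2.2. Proposition.** *There is a functor $M\mapsto\mathcal W(M)$ to graded $G$-equivariant sheaves on $X$ which commutes with direct sums and has the following properties.*

(i) *$\mathcal A:=\mathcal W(V_{\mathfrak l})$ is a sheaf of vertex algebras and $\mathcal W(M)$ is an $\mathcal A$-module. The algebra $\Gamma(X,\mathcal A)$ contains currents of $\widehat{\mathfrak{gl}}_N$. Their zero modes give the derivative of the $G$-action.*

(ii) *Over $U_I$ we have $\mathcal A=\mathcal D_I\otimes V_{\mathfrak l}$ and $\mathcal W(M)=\mathcal D_I\otimes M$. For $i\in I$, $j\notin I$, the current of $E_{ij}$ is $\beta_{ij}$. The current of $\xi\in\mathfrak l$ is $\xi_{\beta\gamma}\otimes1+1\otimes\xi$, where $\xi_{\beta\gamma}$ is the usual quadratic current.*

(iii) *Each graded component of $\mathcal W(M)$ has a finite $G$-stable filtration whose quotients are homogeneous vector bundles. Their sum is the bundle associated with the $L$-module $M\otimes\bigotimes_{p\ge1}S_{q^p}(\mathfrak u\oplus\mathfrak u^*)$.*

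**2.3.** *Proof.* We use [GMS], Theorem 2.5. For a connected affine algebraic group and an invariant form $\kappa$, it gives a sheaf of chiral differential operators containing two commuting current algebras. The first, $j^r$, lifts the right translations and has level $\kappa$. The second, $j^l$, lifts the left translations and has level $-Kil-\kappa$, where $Kil$ is the Killing form. Moreover $j^l(\xi)$ is the only lift of its vector field which commutes with $j^r$.

Let $\mathcal D_G$ be this sheaf on $G$, with $j^l$ of level $\kappa_N$. Let $\mathfrak p$ act on $M$ through $\mathfrak l$. On $\mathfrak l$ we have $Kil_{\mathfrak g}=Kil_{\mathfrak p}+\kappa_{\mathfrak u}$. By (2.1.1), the diagonal currents of $\mathfrak p$ on $\mathcal D_G\otimes M$, formed with $j^r$, have level $-Kil_{\mathfrak p}$. So the relative BRST complex is defined. With $\pi:G\to X$ the projection, we put
$$
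\mathcal W(M)=H^0_{BRST}(\mathfrak p[t,t^{-1}],\mathfrak l;\ \pi_*\mathcal D_G\otimes M). \tag{2.3.1}
$$
The currents $j^l$ and the left translations commute with the differential. The zero modes of $j^l$ agree with the derivative of the left translations, because both kill $j^r$ and they agree on functions. This proves (i).

By equivariance it suffices to prove (ii) for $I=\{1,\dots,a\}$. Then $\pi^{-1}U_I=\exp(\mathfrak u)\times P$. The elements $\beta_{ij}:=j^l(E_{ij})$ and the functions on $U_I$ generate a copy of $\mathcal D_I$. It commutes with the algebra $\mathcal D_P$ generated by $\mathcal O(P)$ and $j^r(\mathfrak p)$. The symbols of the $\beta_{ij}$ and of a base of $j^r(\mathfrak p)$ form a frame of the tangent bundle. So $\pi_*\mathcal D_G=\mathcal D_I\otimes\mathcal D_P$ over $U_I$, by the PBW theorem.

For $\xi\in\mathfrak l$, the difference $j^l(\xi)-\xi_{\beta\gamma}$ commutes with $\mathcal D_I$ and with $j^r(\mathfrak p)$. By the uniqueness quoted above, it is the left current of $\xi$ in $\mathcal D_P$.

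Let $JP$ be the group of arcs of $P$. For the diagonal currents, $\mathcal D_P\otimes M$ is induced from the $\mathfrak p[t]$-module $\mathcal O(JP)\otimes M$. Its relative BRST cohomology is therefore $H^\bullet(\mathfrak p[t],\mathfrak l;\mathcal O(JP)\otimes M)$. Since $JP/L$ is a limit of affine spaces, this is $M$, placed in degree $0$. By [AG], §5, the left currents of $\mathcal D_P$ act on this copy of $M$ by the given action. This proves (ii).

For (iii), filter $\mathcal W(M)$ by the subsheaves killed by all products of $p+1$ weight lowering modes of local functions. This filtration is $G$-stable. In a chart it is the filtration by the number of factors $\beta$. The zero modes of functions turn its quotients into vector bundles, and their fibres are read off from (ii). It remains to refine the filtration so that the unipotent radical of $P$ acts trivially on the fibres. $\triangle$

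*The Cousin complex*

**2.4.** A *sector* is a pair of labels $(x,y)$ of sizes $a,b$. Put
$$
M(x,y)=L_x\otimes L_y\otimes(\det\mathfrak u)^{-1/2},\qquad\mathcal W(x,y)=\mathcal W(M(x,y)). \tag{2.4.1}
$$
The last factor of $M(x,y)$ shifts the zero modes by a character. The highest weight of $M(x,y)$ is $(x,y)-\rho_N$, which is a weight of $G$.

The Schubert cell $X_I\subset U_I$ for the upper triangular Borel subgroup is given by $\gamma_{ij}=0$ for $i>j$. Its codimension is $\ell(I)=\#\{(i,j):i\in I,\ j\notin I,\ i>j\}$. By a *cell* we shall mean a triple $c=(I,x,y)$. Put
$$
W_c=H^{\ell(I)}_{X_I}(U_I,\mathcal W(x,y)),\qquad K(x,y)=\bigoplus_IW_{(I,x,y)}. \tag{2.4.2}
$$
By 2.2(iii) the local cohomology in all other degrees vanishes. So $K(x,y)$, with the Cousin differential $d_0$, is a complex of $\widehat{\mathfrak{gl}}_N$-modules which computes $H^\bullet(X,\mathcal W(x,y))$, cf. [Ke].

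By 2.2(ii) we have
$$
W_c=\Phi_I\otimes M(x,y). \tag{2.4.3}
$$
Here $\Phi_I$ is the tensor product of the vacuum $\beta\gamma$-modules for the pairs $i<j$ and of the modules generated by delta functions for the pairs $i>j$. Equivalently, $\Phi_I$ is the Fock module whose generating vector is killed by exactly those modes of the $\beta_{ij},\gamma_{ij}$ whose weights are positive affine roots. In particular $W_c$ is a simple $\mathcal A(U_I)$-module.

**2.5. Lemma.** *Let $z_c$ be the vector which has $x$ in the positions $I$ and $y$ in the remaining positions. The module $W_c$ belongs to the category $\mathcal O$. Its energy is the conformal weight plus $h(z_c)$. For every label $z$,*
$$
[W_c:L_z]=\delta_{z_c,z}. \tag{2.5.1}
$$

*Proof.* The generating vector of $\Phi_I$ has weight $\sum(\varepsilon_i-\varepsilon_j)$, the sum being over $i\in I$, $j\notin I$, $i>j$. So the highest weight of (2.4.3) is $z_c-\rho_N$. The creation operators of $\Phi_I$ correspond to the negative affine roots which are not roots of $\widehat{\mathfrak l}$. Grade $W_c$ by the conformal weight plus $h(z_c)$. Then 1.1(a) gives
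$$
ch\,W_c=\sum_{w\in\widehat S_a\times\widehat S_b}\operatorname{sgn}(w)\,ch\,Ver(wz_c). \tag{2.5.2}
$$
The character determines the graded simple subquotients. Hence on each of them our grading is the energy, and the same is true on $W_c$.

Suppose that $wz_c$ is a label. Then its restrictions to $I$ and to $I^c$ are labels, which forces $w=1$. Now (2.5.1) follows from 1.1(b). $\triangle$

## § 3. The instanton differential

**3.1.** We join the cells by *arrows*, coloured by $\mathbb Z/N$.

If $0<i<N$, $i\in I$ and $i+1\notin I$, there is an arrow of colour $i$,
$$
(I,x,y)\to\bigl((I\setminus\{i\})\cup\{i+1\},\ x,\ y\bigr). \tag{3.1.1}
$$
These are the covering relations between Schubert cells, so $d_0$ is a sum of maps along them.

If $N\in I$ and $1\notin I$, there is an arrow of colour $0$,
$$
(I,x,y)\to\bigl((I\setminus\{N\})\cup\{1\},\ \sigma x,\ \sigma^{-1}y\bigr). \tag{3.1.2}
$$
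It changes $\ell(I)$ by $1-N$. Define the *$R$-charge* of a cell by
$$
R(I,x,y)=\ell(I)+\sum_{i=1}^a\sum_{j=1}^b\Bigl(\frac{x_i-y_j}n-\frac12\Bigr). \tag{3.1.3}
$$
Every arrow raises $R$ by $1$.

Put $\tau(I,x,y)=(I+1,\sigma x,y)$ if $N\in I$, and $\tau(I,x,y)=(I+1,x,\sigma y)$ otherwise. Here $I+1$ is taken modulo $N$. One checks from (3.1.1) and (3.1.2) that $\tau$ is an automorphism of the graph of cells which adds $1$ to each colour.

**3.2.** Let us lift the rotation to $\mathcal A$-modules. Let $U\subset X$ be an affine open set stable under the diagonal torus, and $W$ an $\mathcal A(U)$-module. For an integral diagonal matrix $\eta$ put
$$
\Delta(\eta,z)=z^{\eta_0}\exp\Bigl(-\sum_{p\ge1}\frac{\eta_p}{p}(-z)^{-p}\Bigr).
$$
By [Li], §2, the fields $Y(\Delta(\eta,z)v,z)$ define a new module structure on $W$. Take $\eta=E_{NN}$ and transport the new structure by the cyclic permutation $g$. We get an $\mathcal A(gU)$-module $\tau_*W$. This operation commutes with restriction of scalars along $\mathcal A(U)\to\mathcal A(U')$ for $U'\subset U$. On the currents it is the twist of 1.2.

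By 2.2(ii), over $U_I$ the twist acts on each tensor factor separately. On the fields $\beta,\gamma$ it shifts the modes as it does for the root vectors of the same weight. Since $\tau$ preserves the positive roots, it takes $\Phi_I$ to $\Phi_{I+1}$. On $M(x,y)$ it is the rotation of $\widehat{\mathfrak{gl}}_a$ if $N\in I$, and of $\widehat{\mathfrak{gl}}_b$ otherwise. So (1.2.2) gives an isomorphism of $\mathcal A(U_{I+1})$-modules
$$
\tau_*W_c\cong W_{\tau c}. \tag{3.2.1}
$$
It is unique up to a scalar, because both sides are simple.

We also record two consequences of 2.2(ii) and (2.4.3), for $0<i<N$.

(a) If $i\in I$ and $i+1\notin I$, then $e_i$ acts on $W_c$ as the derivative in a polynomial variable. It is surjective and locally nilpotent. Hence $f_i$ is *not* locally nilpotent on $W_c$, for $e_i$ is never surjective on a nonzero sum of finite dimensional $\mathfrak{sl}_2$-modules.

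(b) If $i\notin I$ and $i+1\in I$, then $f_i$ is a creation operator of $\Phi_I$. Hence it is injective on $W_c$.

**3.3. Lemma.** *Let $c\to c'$ be an arrow of colour $i\ne0$, and let $\delta:W_c\to W_{c'}$ be the corresponding component of $d_0$.*

(i) *The operator $f_i$ is locally nilpotent on the kernel and on the cokernel of $\delta$. In particular $\delta\neq0$.*

(ii) *If $i\le N-2$, then under* (3.2.1) *the map $\tau_*\delta$ is proportional to the component of $d_0$ along $\tau c\to\tau c'$. For every $i\neq 0$, the map $\tau_*^N\delta$ is proportional to the component along $\tau^Nc\to\tau^Nc'$.*

*Proof.* Let $I,I'$ be the subsets belonging to $c,c'$. Put $p=\ell(I)$ and $\mathcal W=\mathcal W(x,y)$. The union $Y=X_I\cup X_{I'}$ is an orbit of the $i$-th minimal parabolic subgroup. The map $\delta$ is the boundary map of the pair $X_{I'}\subset Y$. Its kernel and cokernel are $H^p_Y(\mathcal W)$ and $H^{p+1}_Y(\mathcal W)$.

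For a homogeneous vector bundle these groups are rational representations of the parabolic subgroup, [Ke]. So the first claim of (i) follows from 2.2(iii). The second then follows from 3.2(a).

The map $\delta$ factors as
$$
W_c\xrightarrow{\ res\ }Z\xrightarrow{\ \partial\ }W_{c'},\qquad Z=H^p_{Y\cap U_I\cap U_{I'}}(U_I\cap U_{I'},\mathcal W). \tag{3.3.1}
$$
Here $res$ is $\mathcal A(U_I)$-linear and $\partial$ is $\mathcal A(U_{I'})$-linear. The module $Z$ is obtained from (2.4.3) by inverting $\gamma_{i,i+1}$.

Over $\mathcal A(U_I)$ the module $Z$ has length two. Its submodule is $W_c$, and the quotient has a delta function in the variable $\gamma_{i,i+1}$. These two simple modules are not isomorphic. Hence $res$ spans $Hom_{\mathcal A(U_I)}(W_c,Z)$.

In $U_{I'}$ the set $Y$ is a coordinate subspace, and $X_{I'}$ is its hyperplane $\gamma_{i+1,i}=0$. So over $\mathcal A(U_{I'})$ the module $Z$ again has two nonisomorphic simple factors, and $W_{c'}$ is the quotient. Hence $\partial$ spans $Hom_{\mathcal A(U_{I'})}(Z,W_{c'})$.

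If $i\le N-2$, then $\gamma_{i,i+1}$ has weight zero for $E_{NN}$. The twist therefore does not affect the localized tensor factor of $Z$. The argument of 3.2 then identifies $\tau_*Z$ with the module $Z$ of the arrow $\tau c\to\tau c'$. The uniqueness of $res$ and $\partial$ gives the first claim of (ii).

The functor $\tau_*^N$ is the twist by the identity matrix, for which all the $\gamma$ have weight zero. So the same argument gives the second claim. $\triangle$

**3.4.** An *elementary map* along an arrow of colour $i\ne0$ is a nonzero multiple of the corresponding component of $d_0$. An elementary map along an arrow of colour $0$ is the image under $\tau_*$ of an elementary map of colour $N-1$.

The functor $\tau_*$ takes elementary maps to elementary maps. For the colours $1,\dots,N-2$ this is 3.3(ii), and for the colour $N-1$ it is the definition. A map of colour $0$ is thus $\tau_*^{N-1}$ of a map of colour $1$. So for it the assertion is the second claim of 3.3(ii).

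Two different paths of length two with the same ends will be called a *square*.

**3.5. Lemma.** *Let $c\to c'\to c''$ be a path of length two.*

(i) *If it belongs to no square, then the composition of elementary maps along it is zero.*

(ii) *Otherwise there are exactly two paths from $c$ to $c''$. The compositions along them are nonzero and proportional.*

*Proof.* Assume first that $N\ge3$. The ends of a path determine how often each colour occurs in it. After a rotation we may therefore assume that no path from $c$ to $c''$ uses the colour $0$. All these paths then lie in one sector.

The cells of a sector form the lattice of Young diagrams in an $a\times b$ rectangle. So there are at most two paths. If there are two, their colours $i,i'$ are not adjacent. Since $d_0^2=0$, only the nonvanishing in (ii) remains to be proved.

Suppose that $\delta'\delta=0$, where $\delta:W_c\to W_{c'}$ has colour $i$ and $\delta'$ has colour $i'$. Let $v\in W_{c'}$. By 3.3(i), some $f_i^pv$ lies in $\operatorname{Im}\delta\subset\operatorname{Ker}\delta'$. Again by 3.3(i), $f_{i'}^{p'}f_i^pv=0$ for some $p'$. The operator $f_i$ commutes with $f_{i'}$, and it is injective on $W_{c'}$ by 3.2(b). So $f_{i'}$ is locally nilpotent on $W_{c'}$, contrary to 3.2(a).

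Now let $N=2$. There are no squares. After a rotation, $c=(\{1\},x,y)$ and $c''=(\{1\},x+n,y-n)$. In both modules the factor $\Phi_I$ is $\mathbb C[\gamma_p,\beta_{p-1}]_{p\le0}$.

A homomorphism $W_c\to W_{c''}$ commutes with all the operators $\beta_p=E_{12}t^p$. Those with $p\geq0$ are the derivatives in the variables $\gamma$, and the others are multiplications. So the homomorphism cannot raise the degree in $\gamma$ or lower the degree in $\beta$. But it preserves $E_{11}-E_{22}$, which acts on $W_c$ as $2(\deg_\beta-\deg_\gamma)+x-y-1$. It must therefore lower $\deg_\beta-\deg_\gamma$ by $n$. Hence it is zero. $\triangle$

**3.6.** Consider a subgraph which is the lattice of Young diagrams in a rectangle. Take two choices of elementary maps along its arrows, such that in each of them all squares anticommute. *Then one choice is obtained from the other by rescaling the modules $W_c$.*

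Indeed, the two choices differ by a scalar on each arrow. By 3.5(ii), the products of these scalars along the two sides of a square are equal. Any two paths from the empty diagram to a given one are connected by flips across squares. So the scalars form a coboundary.

**3.7. Theorem.** *One can choose elementary maps along all the arrows of colour $0$ so that their sum $d_1$ satisfies*
$$
(d_0+d_1)^2=0. \tag{3.7.1}
$$
*The choice is unique up to rescaling the complexes $K(x,y)$.***3.8.** *Proof.* By 3.5, equation (3.7.1) says that all squares anticommute. Fix a sector. The arrows of colour $0$ which leave it are indexed by the subsets of $\{2,\dots,N-1\}$ with $a-1$ elements. With the arrows of colours $2,\dots,N-2$, their sources form the lattice of diagrams in an $(a-1)\times(b-1)$ rectangle. So do their targets.

Let $\Gamma$ be the union of these two lattices and the arrows of colour $0$ between them. A square which contains one of these arrows of colour $0$ has its other colour in $\{2,\dots,N-2\}$. So it lies in $\Gamma$.

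The graph $\Gamma$ is connected and has no arrow of colour $1$. Hence $\tau^{-1}\Gamma$ lies in a single sector. Transporting the Cousin differential of that sector, we get elementary maps on $\Gamma$ for which all squares anticommute. By 3.6 we may rescale them so that on both lattices they become the components of $d_0$. The rescaled maps of colour $0$ define $d_1$ on our sector.

The arrows of colour $0$ in $\Gamma$ are connected by squares. By 3.5(ii), $d_1$ is therefore determined on each sector up to one nonzero factor. The map $(x,y)\mapsto(\sigma x,\sigma^{-1}y)$ has infinite orbits, so these factors can be removed by rescaling the sectors. $\triangle$

## § 4. A Borel–Weil–Bott theorem

For real $s$ put $((s))=s-\lfloor s\rfloor-\frac12$ if $s\notin\mathbb Z$, and $((s))=0$ otherwise. For $D,D'\subset C$ put
$$
r(D,D')=\sum_{u\in D,\ v\in D'}\Bigl(\!\Bigl(\frac{u-v}n\Bigr)\!\Bigr). \tag{4.0.1}
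$$

**4.1. Theorem.** *Let $(x,y)$ be a sector, and let $H$ be the cohomology of $d_0+d_1$ on*
$$
\widetilde K=\bigoplus_{p\in\mathbb Z}K(\sigma^px,\sigma^{-p}y). \tag{4.1.1}
$$

(i) *If $[x]\cap[y]\neq\emptyset$, then $H=0$.*

(ii) *Otherwise $H\cong L_z$, where $z$ is the label with $[z]=[x]\cup[y]$ and $\Sigma z=\Sigma x+\Sigma y$. This module has $R$-charge $r([x],[y])$.*

**4.2.** *Proof.* The vectors $z_c$ for the cells of $\widetilde K$ lie in one $\widehat S_N$-orbit, and $h(z_c)\to\infty$ as $|p|\to\infty$. By 2.5, $\widetilde K$ belongs to the category $\mathcal O$, and a given energy occurs in only finitely many sectors.

We first show that $H$ is integrable. Fix an energy and filter the corresponding part of $\widetilde K$ by $p$. The filtration is finite. Its quotients compute the cohomology of graded components of the sheaves $\mathcal W(\sigma^px,\sigma^{-p}y)$. By 2.2(iii) this cohomology is finite dimensional. So each energy space of $H$ is finite dimensional, and $f_1,\dots,f_{N-1}$ are locally nilpotent on $H$.

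The cells of (4.1.1) form a connected component of the graph. Hence $\tau_*\widetilde K$ is again a sum of the form (4.1.1). By 3.4 its differential is a sum of elementary maps along all the arrows. By 3.6, the part of this differential which preserves a sector is isomorphic to the Cousin differential. So the previous paragraph applies to $\tau_*H$. Therefore $f_0=\tau^{-1}f_1$ is locally nilpotent on $H$, and $H$ is integrable.

By (2.5.1), the integrable simple subquotients of $\widetilde K$ correspond bijectively to the cells for which $z_c$ is a label. The entries of a label are distinct modulo $n$. In case (i) there is no such cell, so $H=0$.

In case (ii) the only possible label is $z$. It determines the cell: $I$ is the set of positions at which $z$ has residue in $[x]$, and the sector consists of the two parts of $z$. By 1.3 this sector does occur in (4.1.1). Thus $[\widetilde K:L_z]=1$. Since
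$$
[\widetilde K:L_z]=[H:L_z]+2\,[\operatorname{Im}(d_0+d_1):L_z], \tag{4.2.1}
$$
we get $H\cong L_z$, in the degree of that cell.

For this cell all differences $x_i-y_j$ lie strictly between $-n$ and $n$, and $\ell(I)$ is the number of negative ones. So (3.1.3) equals $r([x],[y])$. $\triangle$

## § 5. Triality

**5.1.** We return to the notation of the Introduction and take $a=n_2$, $b=n_3$, $N=N_1$. Put
$$
\mathcal H_1=\mathcal W\bigl(F_{n_2}\otimes F_{n_3}\otimes(\det\mathfrak u)^{-1/2}\bigr). \tag{5.1.1}
$$
The bundle associated with $\Psi_{n_2}\oplus\Psi_{n_3}$ is $E_1$, so 2.2(iii) gives (I2). The algebras $\widehat{\mathfrak{gl}}_{N_2}$ and $\widehat{\mathfrak{gl}}_{N_3}$ act through the two Fock spaces. By 1.5, the Cousin complex of $\mathcal H_1$ is
$$
K_1=\bigoplus_{(x,y)}K(x,y)\otimes\mathbb L_{C\setminus[x]}\otimes\mathbb L_{C\setminus[y]}. \tag{5.1.2}
$$
The last two factors do not change along the arrows (3.1.2). So $d_1$ acts on $K_1$ and commutes with all three current algebras. Let $H_1$ be the cohomology of $d_0+d_1$ on $K_1$, graded by (3.1.3). Define $H_2$ and $H_3$ by cyclic permutation of the indices.

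**5.2. Theorem.** *As a module over $\widehat{\mathfrak{gl}}_{N_1}\oplus\widehat{\mathfrak{gl}}_{N_2}\oplus\widehat{\mathfrak{gl}}_{N_3}$, the space $H_1$ is given by* (I3). *On the summand $(C_1,C_2,C_3)$ the $R$-charge is*
$$
r(C_2,C_3)=r(C_3,C_1)=r(C_1,C_2). \tag{5.2.1}
$$
*The conformal weight is the sum of the three energies minus*
$$
\frac18\Bigl(n_1n_2+n_2n_3+n_3n_1+2+\frac{n_1n_2n_3}n\Bigr). \tag{5.2.2}
$$

**5.3. Corollary.** *There are isomorphisms $H_1\cong H_2\cong H_3$ which preserve the action of the three current algebras, the conformal weight and the $R$-charge.*

Indeed, (I3), (5.2.1) and (5.2.2) are invariant under cyclic permutations.

**5.4.** *Proof of* 5.2. Split (5.1.2) into the complexes (4.1.1) and apply 4.1. A summand contributes only if $C_2:=[x]$ and $C_3:=[y]$ are disjoint. Let $C_1$ be the complement of their union.

For fixed $C_2,C_3$, the complexes (4.1.1) are indexed by the values of $\Sigma x+\Sigma y$. By 1.3 these values correspond bijectively to the labels $z$ with $[z]=C\setminus C_1$. The sum of the resulting modules $L_z$ is $\mathbb L_{C\setminus C_1}$. This proves (I3) and shows that the $R$-charge is $r(C_2,C_3)$.

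The function $((s))$ is odd and periodic. Hence $r$ is skew symmetric and $r(D,C)=0$. Therefore $r(C_2,C_3)=-r(C_2,C_1)=r(C_1,C_2)$, and (5.2.1) follows.

Since $\|\rho_m\|^2=(m^3-m)/12$, formula (1.1.2) gives
$$
h(z_c)=h(x)+h(y)-\frac{n_2n_3N_1}{8n}.
$$
By 1.4 and 2.5, the sum of the three energies on $K_1$ exceeds the conformal weight by
$$
\frac{n_2N_2+1}8+\frac{n_3N_3+1}8-\frac{n_2n_3N_1}{8n}.
$$
This equals (5.2.2). $\triangle$

**5.5. Corollary.** (i) *The integrable simple subquotients of the perturbative cohomology $H^\bullet(X_1,\mathcal H_1)$ are exactly the simple summands of* (I3). *Each of them occurs once.*

(ii) *Let $d$ be any operator of square zero on $K_1$, or on $H^\bullet(X_1,\mathcal H_1)$, which commutes with the three current algebras. If its cohomology is integrable, then it is isomorphic to* (I3).

Indeed, the simple summands of (I3) are pairwise nonisomorphic. By 4.2 and 5.4 they are all the integrable simple subquotients of $K_1$, and each has multiplicity one there. As in (4.2.1), a factor of multiplicity one survives in the cohomology of any differential. Applying this to $d_0$ gives (i). For (ii) we use in addition that integrable modules with energy bounded below are completely reducible, [K].

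**5.6. Corollary.** *Let $n_2,n_3,N_2,N_3$ be positive and let $N_1>N_2+N_3$. Then $H_1=0$.*

Indeed, the construction 5.1 applies unchanged. The inequality means that $n_1<0$, that is, $n_2+n_3>n$. So $[x]$ and $[y]$ always meet, and we are in case (i) of 4.1.

**5.7. Example.** Consider conformal weight zero, the case studied in [GJS]. Each of the labels $x,y$ then lies in one of the two intervals $[-\frac n2,\frac n2-1]$, $[1-\frac n2,\frac n2]$. By Bott's theorem, the sector contributes to the perturbative cohomology exactly when $x$ and $y$ have no common entry. The contribution is not integrable exactly when one label contains $\frac n2$ and the other contains $-\frac n2$.

Such sectors come in pairs $(x,y)$, $(\sigma x,\sigma^{-1}y)$, whose contributions lie in degrees differing by $N_1-1$. These are the superfluous states. By 4.1(i), they cancel under $d_1$.

## References

[A] T. Arakawa, Two-sided BGG resolutions of admissible representations, *Represent. Theory*, **18** (2014), 183–222.

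[AM] T. Arakawa, F. Malikov, A chiral Borel–Weil–Bott theorem, *Adv. Math.*, **229** (2012), 2908–2949.

[AG] S. Arkhipov, D. Gaitsgory, Differential operators on the loop group via chiral algebras, *Int. Math. Res. Not.* (2002), no. 4, 165–210.

[BF] D. Bernard, G. Felder, Fock representations and BRST cohomology in $SL(2)$ current algebra, *Comm. Math. Phys.*, **127** (1990), 145–168.

[FF] B. Feigin, E. Frenkel, Affine Kac–Moody algebras and semi-infinite flag manifolds, *Comm. Math. Phys.*, **128** (1990), 161–189.

[FLN] E. Frenkel, A. Losev, N. Nekrasov, Instantons beyond topological theory II, arXiv:0803.3302.

[Fr] I. Frenkel, Representations of affine Lie algebras, Hecke modular forms and Korteweg–de Vries type equations, *Lecture Notes in Math.*, **933** (1982), 71–110.

[GGP1] A. Gadde, S. Gukov, P. Putrov, $(0,2)$ trialities, *JHEP*, **03** (2014), 076.

[GGP2] A. Gadde, S. Gukov, P. Putrov, Exact solutions of 2d supersymmetric gauge theories, arXiv:1404.5314.

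[GMS] V. Gorbounov, F. Malikov, V. Schechtman, On chiral differential operators over homogeneous spaces, *Int. J. Math. Math. Sci.*, **26** (2001), 83–106.

[GJS] J. Guo, B. Jia, E. Sharpe, Chiral operators in two-dimensional $(0,2)$ theories and a test of triality, arXiv:1501.00987.

[H] K. Hasegawa, Spin module versions of Weyl's reciprocity theorem for classical Kac–Moody Lie algebras, *Publ. RIMS*, **25** (1989), 741–828.

[JSW] B. Jia, E. Sharpe, R. Wu, Notes on nonabelian $(0,2)$ theories and dualities, arXiv:1401.1511.

[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KK] V. Kac, D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, *Adv. Math.*, **34** (1979), 97–108.

[Ke] G. Kempf, The Grothendieck–Cousin complex of an induced representation, *Adv. Math.*, **29** (1978), 310–396.

[LVW] W. Lerche, C. Vafa, N. Warner, Chiral rings in $N=2$ superconformal theories, *Nucl. Phys.*, **B324** (1989), 427–474.

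[Li] H. Li, The physics superselection principle in vertex operator algebra theory, *J. Algebra*, **196** (1997), 436–457.

[MSV] F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex, *Comm. Math. Phys.*, **204** (1999), 439–473.

[P] A. Postnikov, Affine approach to quantum Schubert calculus, *Duke Math. J.*, **128** (2005), 473–509.

[TY] M.-C. Tan, J. Yagi, Chiral algebras of $(0,2)$ models: beyond perturbation theory, *Lett. Math. Phys.*, **84** (2008), 257–273.

[W] E. Witten, Two-dimensional models with $(0,2)$ supersymmetry: perturbative aspects, *Adv. Theor. Math. Phys.*, **11** (2007), 1–63.
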